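\documentclass[11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[hidelinks]{hyperref}
\KOMAoptions{headings=standardclasses,numbers=enddot}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{nota}[prop]{Notation}
\newtheorem{constr}[prop]{Construction}
\newtheorem{expl}[prop]{Example}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
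\newcommand{\scC}{\mathscr{C}}
\newcommand{\frS}{\mathfrak{S}}
\newcommand{\tC}{\tilde{C}}
\newcommand{\Si}{\Sigma^\infty}
\newcommand{\Oi}{\Omega^\infty}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Diff}{Diff}

\title{Configuration spaces of clusters\\are universal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Configurations of $k$-element clusters in $\R^d$, labelled in a sphere of positive dimension, form an $E_d$-algebra. Its $d$-fold bar construction is a sphere if $k=1$, by a theorem of Segal, and a bouquet of spheres if $d=1$, by a theorem of Kranhold, who asked what happens in the remaining cases.

We show that for each fixed $d,k\ge 2$, every finite complex with finite reduced homology becomes, after suspension, a retract of a skeleton of this bar construction. The dimension of the skeleton can be chosen to exceed that of the suspended complex by any given amount. We prove a stable version of this statement for unlabelled clusters, in particular for partitioned braid groups, and for moduli spaces of links.
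\end{abstract}

\section{Introduction and overview}

We first recall the spaces in question. A \emph{$k$-cluster} in $\R^d$ is a subset of cardinality $k$, and $C_{r\times k}(\R^d)$ denotes the space of unordered collections of $r$ pairwise disjoint $k$-clusters. Given a based space $X$, one obtains the space $C^k(\R^d;X)$ by allowing any number of clusters, attaching a label in $X$ to each of them, and discarding those labelled by the basepoint. This is an $E_d$-algebra. For $p+q=d$, it contains the \emph{vertical} subalgebra $C^k(\R^{p,q};X)$, in which every cluster lies in a fibre of the projection $\R^d\to\R^p$.

For $k=1$, Segal \cite{Seg} identified the iterated bar construction $B^dC^1(\R^d;S^m)$ with $S^{d+m}$. Kranhold \cite[Thms.\,A and B]{Kra} proved that $BC^k(\R;S^m)$ is a bouquet of spheres, indexed by combinatorial `entanglement types', and that there is an equivalence of $E_q$-algebras
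\begin{equation}\label{eq:vert}
B^pC^k(\R^{p,q};X)\simeq C^k(\R^q;\Sigma^pX)
\end{equation}
for well-based $X$. For $q=1$, this led him to a formula for the stable homology of vertical configuration spaces. He left open what $B^dC^k(\R^d;X)$ looks like for $d\ge2$. The question is an instance of Palmer's problem \cite{Pal} of understanding the stable homology of moduli spaces of disconnected submanifolds.

The purpose of this paper is to show that all the remaining cases obey a homotopical form of Murphy's law. We write $\tau_{\le n}$ for Postnikov sections, and all retracts are meant up to homotopy.

\begin{quote}
\textbf{Definition.} A spectrum is \emph{$j$-finite} if its homotopy groups are finite and vanish outside the degrees $0,\dotsc,j$. A based space $Y$ is \emph{universal} if for each $j$ and each $j$-finite spectrum $E$, there are arbitrarily large $N$ such that $\Oi\Sigma^NE$ is a retract of $\tau_{\le N+j}Y$.
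\end{quote}

\noindent
In terms of cells, this has the following consequence (Remark~\ref{rem:skel}). If $Z$ is any finite complex with finite reduced homology and $j\ge\dim Z$, then $\Sigma^NZ$ is a retract of the $(N+j)$-skeleton of $Y$ for some $N$. Thus a single universal space displays every pattern of torsion, Steenrod operations and higher operations that occurs stably in such a complex.

\begin{main}\label{thm:A}
Let $d,k\ge2$ and $m\ge1$. Then $B^dC^k(\R^d;S^m)$ is universal. The same holds for $C^k(\R^d;S^m)$, and here the retracts are direct factors.
\end{main}

\noindent
Together with the results of Segal and Kranhold, this gives a dichotomy:

\begin{main}\label{thm:B}
Let $q,k\ge1$ and $p,m\ge0$ with $p+m\ge1$. Then $B^{p+q}C^k(\R^{p,q};S^m)$ is a bouquet of spheres if $q=1$ or $k=1$, and is universal in all other cases.
\end{main}

\noindent
For clusters with neither labels nor a verticality condition, we prove a stable statement.

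\begin{quote}
\textbf{Definition.} A sequence of spaces $(Y_r)_{r\ge 0}$ is \emph{stably universal} if for each $j$ and each $j$-finite spectrum $E$, there is an $N$ such that $\Sigma^NE$ is a wedge summand of $\tau_{\le N+j}\Si_+Y_r$ for all sufficiently large $r$.
\end{quote}

\begin{main}\label{thm:C}
For all $d,k\ge2$, the sequence $(C_{r\times k}(\R^d))_{r\ge0}$ is stably universal.
\end{main}

\noindent
The space $C_{r\times 2}(\R^2)$, for example, is the classifying space of the group of braids on $2r$ strands that preserve a partition of the endpoints into pairs. Taking $j=0$, we see that every finite abelian group is a direct summand of the stable integral homology of these groups. In the homology of the full braid groups, all torsion has squarefree order \cite{CLM,Vai}.

The phenomenon persists if clusters are replaced by connected submanifolds. Let
\[\cL_r(n,d)\coloneqq\Emb(\{1,\dotsc,r\}\times S^n,\R^d)/(\Diff(S^n)\wr\frS_r)\]
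be the moduli space of links of $r$ unparametrised $n$-spheres in $\R^d$.

\begin{main}\label{thm:D}
For $n\ge1$ and $d\ge\max(2n+2,5)$, the sequence $(\cL_r(n,d))_{r\ge0}$ is stably universal.
\end{main}

\noindent
The proofs share one plan. In dimension $d\ge2$, we let graphs take over the r\^ole of entanglement types: an edge stands for a cluster, and a vertex for a group of particles that orbit around each other. A graph with automorphism group $G$ gives stable maps
\[(B/G)^{\xi}\longrightarrow C^k(\R^d;S^m)\longrightarrow BG^{\xi},\]
where $B$ is an ordered configuration space and the superscript denotes a Thom space (§\,\ref{sec:graphs}). The composition is induced by the classifying map $B/G\to BG$, which loses much information because $B$ is only $(d-2)$-connected. Our main tool (§\,\ref{sec:split}) says that this loss can be repaired in any given range: if $G=G_0\times V$ for a suitable abelian group $V$, then $B/G\to BG_0$ has a stable section in that range. The same tool shows that $BG_0$ can be made to contain $E$. In §\,\ref{sec:bar}, we use it a third time, on the Goodwillie tower, in order to turn stable maps into unstable ones. Links are treated in §\,\ref{sec:links}.

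\paragraph{Related work}
Homological stability for configuration spaces of clusters is due to Tran \cite{Tra}, Palmer \cite{Pal}, and Bianchi and Kranhold \cite{BK}, and for the spaces $\cL_r(n,d)$ to Palmer \cite{Pal} and Gu\`es \cite{Gue}. The closest earlier result on the limit is the calculation in \cite{Kra} for $q=1$. Torsion of high order has been found in the homology of spaces of classical knots \cite{BC} and, for varying graphs, in the homology of graph braid groups \cite{An}. The name `Murphy's law' is borrowed from algebraic geometry \cite{Vak}.

Several of our ingredients are classical. The duality between orbiting and vertically aligned particles is explained in \cite{Sin} and is also used in \cite{BK}. Summing over subconfigurations is the method behind the stable splittings of \cite{CMT}. Lemmas~\ref{lem:frucht} and~\ref{lem:frucht2} are variants of Frucht's theorem \cite{Fru}, and Lemma~\ref{lem:KT} is in the spirit of the Kan--Thurston theorem \cite{KT}. A cohomological precursor of Lemma~\ref{lem:section} is the estimate in \cite{BLZ} for the index of a configuration space under a regular elementary abelian group.

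\paragraph{Outlook}
Our retractions exist in an arbitrarily long, but finite, range of degrees. We do not know whether $\Sigma^NZ$ can be made a summand of the untruncated suspension spectrum. Nor do we know whether Theorem~\ref{thm:A} holds for $m=0$. The finiteness of the homotopy groups of $E$ cannot simply be dropped: the rational homology of $C_{r\times k}(\R^d)$ lies in degrees divisible by $d-1$, so Theorem~\ref{thm:C} would fail for $H\Z\vee\Sigma H\Z$ if $d\ge3$.

\section{Splittings in a range}\label{sec:split}

In this section, we set up the homotopy theory that is common to all our theorems. Its outcome is Proposition~\ref{prop:key}.

\begin{nota}
We work in the $\infty$-categories of spaces and of spectra.
\begin{enumerate}
\item A spectrum is \emph{$n$-connective} if its homotopy groups vanish below degree $n$, and \emph{connective} if it is $0$-connective. A map $f$ is \emph{$j$-split} if $\tau_{\le j}f$ has a section. Compositions of $j$-split maps are $j$-split.
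\item For a space $Y$, a \emph{$Y$-spectrum} is a functor from $Y$ to spectra. Truncations, connectivity and smash products are meant pointwise. We write $\bS$ for the constant sphere spectrum, whose colimit is $\Si_+Y$. A \emph{$G$-spectrum} is a $BG$-spectrum.
\item We put $A/e\coloneqq A\wedge\bS/e$. Multiplication by $e^2$ is null on $A/e$.
\item For a real $G$-representation $\xi$, let $S^\xi$ be its one-point compactification and $\bS^\xi\coloneqq\Si S^\xi$.
\item A connected space is \emph{$\pi$-finite} if its homotopy groups are finite and almost all trivial.
\item For a finite set $S$, let $\tC_S(M)$ be the space of injections $S\to M$.
\end{enumerate}
\end{nota}

\begin{rem}\label{rem:skel}
Let $Y$ be a universal CW complex, let $Z$ be a finite based complex with finite reduced homology, and let $j\ge\dim Z$. Then $E\coloneqq\tau_{\le j}\Si Z$ is $j$-finite, and $\Oi\Sigma^NE\simeq\tau_{\le N+j}\Sigma^NZ$ for $N\ge j+2$ by Freudenthal's theorem. Homotopy classes of maps out of a complex of dimension at most $N+j$ do not change if the target is replaced by its section $\tau_{\le N+j}$. Hence a retraction as in the definition of universality lifts to maps $\Sigma^NZ\to Y^{(N+j)}\to\Sigma^NZ$ whose composition is homotopic to the identity.
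\end{rem}

\begin{defi}\label{def:thin}
Let $Y$ be a space and $V$ a finite abelian group. A $(Y\times BV)$-spectrum is \emph{$b$-small} if it is a finite sum of objects, each induced from $Y\times BW$ for some subgroup $W\subseteq V$ of order at most $b$. A map $A\to\bS$ of $(Y\times BV)$-spectra is \emph{$(j,b)$-thin} if it factors as
\[A\to A_\ell\to A_{\ell-1}\to\dotsb\to A_0=\bS\qquad\text{with }\ell\le b,\]
such that the following holds:
\begin{enumerate}
\item the fibre of $A\to A_\ell$ is $(j+1)$-connective;
\item the fibre $K_i$ of each $A_i\to A_{i-1}$ is connective, and $\tau_{\le j+\ell}K_i$ is $b$-small.
\end{enumerate}
\end{defi}

Smallness is preserved by truncations and by smash products with arbitrary objects. For a group $G=G_0\times V$, we apply the definition with $Y=BG_0$. A $G$-spectrum that is induced from a subgroup $K$ of order at most $b$ is then $b$-small, since $K\subseteq G_0\times W$ for the image $W$ of $K$ in $V$. This will be combined with the following observation: if a group acts freely on a set, then the stabiliser of a non-empty subset of cardinality $i$ has order at most $i$.

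\begin{expl}\label{ex:thin}
Let $S$ be a finite set and let $S'\mapsto A(S')$ be a contravariant cube, indexed by the subsets of $S$, with $A(\emptyset)=\bS$. Put $A_i\coloneqq\lim_{|S'|\le i}A(S')$. The fibre of $A_i\to A_{i-1}$ is the sum, over all $S'$ of cardinality $i$, of the total fibres $t(S')$ of the cubes indexed by the subsets of $S'$. We need two instances.
\begin{enumerate}
\item Let $Y_0\to Y$ be a map with connected fibres $F$, let $S=V$, and consider the $Y$-spectra $A(S')=\Si_+F^{S'}$, with $V$ acting by translation. Then $t(S')$ is a smash power of the fibre of $\Si_+F\to\bS$, and so is $|S'|$-connective.
\item Let $G_0\times V$ act freely on $S$, let $d\ge2$, and put $A(S')=\Si_+\tC_{S'}(\R^d)$. Order $S$ linearly. By \cite[§\,III.6]{CLM}, the integral cohomology of $\tC_{S'}(\R^d)$ is free on the monomials $\omega_{a_1b_1}\dotsm\omega_{a_nb_n}$ with indices in $S'$ such that $a_i<b_i$ and $b_1<\dotsb<b_n$. Here each $\omega_{ab}$ has degree $d-1$, and the forgetful maps induce the evident inclusions of bases. So the cohomology of $t(S')$ is free on those monomials that involve every element of $S'$, and $t(S')$ is $\lceil|S'|/2\rceil$-connective.
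\end{enumerate}
In both cases, the fibre of $A_i\to A_{i-1}$ is $i$-small and $\lceil i/2\rceil$-connective. Taking $\ell=2j$, we see that $A(S)\to\bS$ is $(j,2j)$-thin for all $j$. Note that these bounds do not depend on $V$.
\end{expl}

\begin{prop}\label{prop:key}
Let $E$ be a $j$-finite and $c$-connective spectrum with $2\le c\le j\le 2c-2$. Then there are a finite group $G=G_0\times V$, with $V$ abelian, and an integer $s\ge1$ with the following property. If $\xi$ is a multiple of the representation $s\cdot\R[G]$ and $N=\dim\xi$, then there is a map $\varepsilon\colon\bS^\xi_{hG}\to\Sigma^NE$ such that the composition
\[(A\wedge\bS^\xi)_{hG}\longrightarrow\bS^\xi_{hG}\overset{\varepsilon}{\longrightarrow}\Sigma^NE\]
is $(N+j)$-split for every $(j,4j)$-thin map $A\to\bS$ of $G$-spectra.
\end{prop}

The assumption on $c$ is harmless for our theorems, as we may replace $(E,j)$ by $(\Sigma^{j+2}E,2j+2)$. We do so tacitly from §\,\ref{sec:graphs} on. The proof needs three lemmas. For a $(Y\times BV)$-spectrum $J$, let
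\[\nu_V\colon J^{hV}\longrightarrow J\longrightarrow J_{hV}\]
be the composition of the two canonical maps of $Y$-spectra.

\begin{lem}\label{lem:ghost}
Let $Y$ be any space, let $b,e,\ell\ge1$, and put $V=(\Z/e^2)^{(b+1)\ell}$. If $J$ has a filtration of length $\ell$ with $b$-small quotients, then $\nu_V$ is null for $J/e$.
\end{lem}

\begin{proof}
For a decomposition $V=V_1\times V_2$, we may regard $\nu_{V_1}$ as a map of $(Y\times BV_2)$-spectra, and then
\begin{equation}\label{eq:nu}
\nu_V\simeq\nu_{V_2}\circ(\nu_{V_1})^{hV_2}.
\end{equation}

Let $\ell=1$. We can assume that $J$ is induced from a single subgroup $W$. As $W$ is generated by $b$ elements, there is a decomposition $V=V_1\times V_2$ with $V_1\cong\Z/e^2$ and $W\subseteq V_2$. Then $J\simeq\Si_+V_1\wedge L$ for some $(Y\times BV_2)$-spectrum $L$. The map $\nu_{V_1}$ for $J/e$ is the diagonal of $L/e$, followed by the fold map. This is multiplication by $e^2$, which is null, and we conclude by \eqref{eq:nu}.

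For $\ell>1$, write $V=V_1\times V_2$ with $V_1=(\Z/e^2)^{b+1}$, and let $J'\to J\to L$ be the last step of the filtration. A subgroup $W\subseteq V$ with projections $W_i\subseteq V_i$ lies in $W_1\times V_2$. Therefore $L$ is $b$-small with respect to the group $V_1$ and the space $Y\times BV_2$. By the case $\ell=1$, the map $\nu_{V_1}$ for $J/e$ lifts, as a map of $(Y\times BV_2)$-spectra, to $J'_{hV_1}/e$. Moreover, the functor $(-)_{hV_1}$ takes objects induced from $W$ to objects induced from $W_2$. By induction, $\nu_{V_2}$ is null for $J'_{hV_1}/e$. The claim follows from \eqref{eq:nu} and the naturality of $\nu_{V_2}$.
\end{proof}

\begin{lem}\label{lem:section}
Let $Y$ be a $\pi$-finite space and $j,b\ge1$. There is a finite abelian group $V$ such that for each $(j,b)$-thin map $A\to\bS$ of $(Y\times BV)$-spectra, the composition $\colim A\to\Si_+(Y\times BV)\to\Si_+Y$ is $j$-split.
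\end{lem}

\begin{proof}
1.\enspace We first choose $V$. For $i>0$, the groups $H^i(Y;M)$ are annihilated by a positive integer that does not depend on the local system $M$. This follows from the spectral sequence of the universal covering, because $\pi_1Y$ and the reduced homology groups of $\tilde Y$ are finite. Hence there is an $e\ge2$ that annihilates the group $[\bS,K]$ for all $Y$-spectra $K$ with homotopy in degrees $1,\dotsc,j+1$. We put $V\coloneqq(\Z/e^2)^{(b+1)b}$.

\medskip
2.\enspace Let $J$ be the cofibre of a thin map $A\to\bS$; it is $1$-connective. We construct a map $J\to J'$ with $(j+2)$-connective fibre such that $J'$ has a filtration of length $\ell$ with $b$-small quotients.

Let $J_i$ be the cofibre of $A_\ell\to A_{\ell-i}$, so that we have cofibre sequences $J_{i-1}\to J_i\to\Sigma K_{\ell-i+1}$. Starting from $J_0'=0$, we define maps $J_i\to J_i'$, where $J'_i$ has no homotopy above degree $j+i$. The composition $\Sigma K_{\ell-i+1}\to\Sigma J_{i-1}\to\Sigma J'_{i-1}$ factors through the $b$-small object $L_i\coloneqq\tau_{\le j+i}\Sigma K_{\ell-i+1}$, and we let $J_i'$ be the fibre of $L_i\to\Sigma J_{i-1}'$. Inductively, $J_i\to J_i'$ has $(j+2)$-connective fibre. The same is true for $J\to J_\ell$, so we can take $J'\coloneqq J'_\ell$.

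\medskip
3.\enspace Consider the map of $Y$-spectra $\delta\colon\bS\to J\to J_{hV}$. Since $\bS\to J$ is $V$-equivariant, $\delta$ factors through $\nu_V$. By Lemma~\ref{lem:ghost}, its image in $[\bS,J'_{hV}/e]$ vanishes, so its image in $[\bS,J'_{hV}]$ is divisible by $e$. By the choice of $e$, the map $\delta$ becomes null in $\tau_{\le j+1}J'_{hV}\simeq\tau_{\le j+1}J_{hV}$. It therefore factors through a $(j+2)$-connective $Y$-spectrum, and so is null over the skeleton $Y^{(j+1)}$.

Over this skeleton, the canonical map $\bS\to\bS_{hV}$ thus lifts to $A_{hV}$. Passing to colimits, we see that $\Si_+Y^{(j+1)}\to\Si_+Y$ factors through $\colim A$. As this map is an equivalence on $\tau_{\le j}$, we are done.
\end{proof}

\begin{lem}\label{lem:KT}
For each $\pi$-finite space $Y$ and each $j\ge1$, there are a finite group $G_0$ and a map $BG_0\to Y$ such that $\Si_+BG_0\to\Si_+Y$ is $j$-split.
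\end{lem}

\begin{proof}
We first find a finite group $K$ and a map $BK\to Y$ that is surjective on $\pi_1$. Starting with $K=\pi_1Y$, we lift along the Postnikov tower of $Y$. Each obstruction lies in a group $H^i(K;M)$ with $i\ge3$ and $M$ finite. By dimension shifting, it is the image under connecting homomorphisms of a class in $H^2(K;M')$ with $M'$ finite. This class dies on the finite extension of $K$ that it classifies. We replace $K$ by that extension and continue.

Now assume that $Y$ has no homotopy above degree $n$. We use induction on $n$; for $n\le1$ there is nothing to do. The fibres of $BK\to Y$ are connected. By Example~\ref{ex:thin}\,(1) and Lemma~\ref{lem:section}, there is a group $V$ such that $\Si_+Y'\to\Si_+Y$ is $j$-split, where
\[Y'\coloneqq(BK\times_Y\dotsb\times_YBK)_{hV}\]
and the factors are indexed by $V$. The space $Y'$ is connected. The fibre product maps to $BK^V$ with fibre $(\Omega Y)^{|V|-1}$. Hence $Y'$ is $\pi$-finite and has no homotopy above degree $n-1$, and the induction hypothesis applies to it.
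\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
As $j\le 2c-2$, the counit $\Si\Oi E\to E$ is an equivalence on $\tau_{\le j}$. Lemma~\ref{lem:KT}, applied to $\Oi E$, therefore gives a $j$-split map $\Si_+BG_0\to E$. Lemma~\ref{lem:section}, applied to $BG_0$ and $b=4j$, gives a group $V$ such that $A_{hG}\to\bS_{hG}\to\Si_+BG_0\to E$ is $j$-split for all $(j,4j)$-thin maps.

It remains to insert the twist. Let $K$ be a finite $(j+1)$-skeleton of $BG$. Stable spherical fibrations of virtual rank $0$ over $K$ form a finite group; let $s$ be its order. Then we can choose a trivialisation of $\Sigma^{-N}\bS^\xi$ over $K$. For a connective $G$-spectrum, the colimits over $K$ and over $BG$ agree on $\tau_{\le j}$. We obtain an equivalence $\tau_{\le N+j}(A\wedge\bS^\xi)_{hG}\simeq\Sigma^N\tau_{\le j}A_{hG}$ that is natural in connective $A$. For $A=\bS$, it defines $\varepsilon$, and naturality gives the claim.
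\end{proof}

\section{Entanglement graphs}\label{sec:graphs}

In this section, we relate clusters to classifying spaces of finite groups and prove Theorem~\ref{thm:C}. We fix $d,k\ge2$ and $m\ge0$, identify $\R^d$ with $(0,1)^d$, and abbreviate $\cC\coloneqq C^k(\R^d;S^m)$.

\begin{defi}
An \emph{entanglement graph} is a finite, simple, strongly connected directed graph $\Gamma$ with at least one edge, together with a linear order of the half-edges at each vertex, such that the least half-edge is outgoing. We call it the \emph{root} at this vertex. We write $\Gamma_0$ for the set of vertices, $R$ for the set of edges, $\hat H$ for the set of half-edges, and $H\subseteq\hat H$ for the set of those that are not roots. For $h\in H$, let $\rho(h)$ be the root at the same vertex.

We say that $\Gamma$ \emph{realises} a group $G$ if $G$ is the full automorphism group of the underlying undirected graph, acts freely on $\Gamma_0$ and on $R$, and preserves directions and orders. In this case, we consider the representation
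\[\xi\coloneqq m\cdot\R^R\oplus(d-1)\cdot\R^H,\qquad\text{so that}\quad S^\xi=(S^m)^{\wedge R}\wedge(S^{d-1})^{\wedge H}.\]
\end{defi}

\begin{lem}\label{lem:frucht}
For each finite group $G$ and each $s\ge1$, there are arbitrarily large entanglement graphs that realise $G$ and for which $\xi$ is a multiple of $s\cdot\R[G]$.
\end{lem}

\begin{proof}
Choose $n\ge|G|+6$ with $n\equiv3$ modulo $s$. Let $\bar\Gamma$ consist of three vertices, indexed by $\Z/3$, and of $n$ directed paths, each leading from some $i$ to $i+1$, with at least two paths for each $i$. We choose the lengths of these paths to be at least $2$ and pairwise different, with a sum $L$ that is divisible by $s$. Then $\bar\Gamma$ has $L$ edges and $L-n+3$ vertices, and its fundamental group is free of rank $n-2$.

Let $\Gamma\to\bar\Gamma$ be a connected regular covering with group $G$. We choose orders on $\bar\Gamma$ and lift them. Each edge of $\bar\Gamma$ lies on a directed cycle, and a power of this cycle lifts to a closed walk through any given lift of the edge. Hence $\Gamma$ is strongly connected.

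An automorphism of the undirected graph $\Gamma$ permutes the vertices of degree greater than $2$ and the paths between them. The length of such a path determines its image in $\bar\Gamma$, and the set of lengths that occur at such a vertex determines the image of the vertex. So every automorphism is a deck transformation. Finally, $R$ and $H$ are free $G$-sets with $L$ and $L+n-3$ orbits, respectively.
\end{proof}

From now on, $\Gamma$ realises $G$. We construct a stable map out of $\cC$, which counts copies of $\Gamma$ that are nearly vertical at each vertex, and a dual family of configurations.

\begin{constr}\label{constr:count}
We base $S^{d-1}$ at the first unit vector. Let $\kappa_+$ and $\kappa_-$ be self-maps of $S^{d-1}$, based homotopic to the identity, that collapse everything outside the cap of angular radius $\frac\pi4$ around the north and the south pole, respectively. For $h\in H$, put $\kappa_h\coloneqq\kappa_+$ if $h$ is outgoing and $\kappa_h\coloneqq\kappa_-$ otherwise. Writing $M\coloneqq\tC_{\hat H}((0,1)^d)$, we have a $G$-map
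\[\kappa\colon M\times(S^m)^R\to S^\xi,\qquad\kappa(z,x)\coloneqq\bigwedge_{e\in R}x_e\wedge\bigwedge_{h\in H}\kappa_h\bigg(\frac{z_h-z_{\rho(h)}}{|z_h-z_{\rho(h)}|}\bigg).\]

An \emph{occurrence} of $\Gamma$ in a labelled configuration $c$ is a point $z\in M$ that sends both halves of each edge $e$ into a common cluster of $c$, with different clusters for different edges. Let $x_e$ be the label of this cluster. We put $\Theta\coloneqq M_+\wedge_GS^\xi$ and define a map to an ordinary labelled configuration space by
\[\sigma\colon\cC\to C(M/G\times\R^\infty;\Theta),\qquad \sigma(c)\coloneqq\sum_{[z]}([z],0)\otimes[z,\kappa(z,x)],\]
where $[z]$ ranges over the $G$-orbits of occurrences. This respects the basepoint relation, because $\kappa(z,x)=*$ as soon as one $x_e$ is the basepoint.

The target of $\sigma$ is an $E_\infty$-algebra via the coordinate in $\R^\infty$, and as such it is equivalent to $\Oi\Si((M/G)_+\wedge\Theta)$, see \cite{May,Seg}. We forget the factor $M/G$ and use $M\to EG$ to obtain a map $\cC\to\Oi\bS^\xi_{hG}$, with adjoint
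\[\bar\sigma\colon\Si\cC\longrightarrow\bS^\xi_{hG}.\]
On a family of configurations with a fixed number of clusters, $\bar\sigma$ is the transfer \cite{KP} of the finite covering formed by the orbits $[z]$, followed by the map induced by $\kappa$.
\end{constr}

\begin{constr}\label{constr:family}
Let $B\coloneqq\tC_S((0,\frac12)^d)$ for the free $G$-set $S\coloneqq\Gamma_0\sqcup(R\times\{3,\dotsc,k\})$. We choose a continuous invariant function $\eta\colon B\to\R_{>0}$ such that the closed balls of radius $|\hat H|\cdot\eta(b)$ around the points of $b$ are disjoint and lie in $(0,\frac12)^d$.

For $b\in B$ and $\theta\in(D^d)^H$, we assign a particle to each half-edge. At the vertex $v$, the root is placed at $b_v$, and the $i$-th of the other half-edges, say $h$, is placed at $b_v+i\cdot\eta(b)\cdot\theta_h$. We will use the following property:
\begin{equation}\label{eq:collide}
\text{the particle of $h$ can meet that of an earlier half-edge only if $|\theta_h|<1$.}
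\end{equation}
The cluster of an edge $e$ consists of its two half-edges and of the points $b_{e,3},\dotsc,b_{e,k}$. If we label it by $x_e$, then we obtain a map
\[\alpha\colon(B\times T)/G\to\cC,\qquad\text{where}\quad T\coloneqq(S^m)^R\times(S^{d-1})^H.\]
For $m=0$, we modify this slightly. We omit the factor $(S^m)^R$, give each cluster the non-trivial label, and add $r-|R|$ fixed clusters inside $(\frac12,1)^d$, for any given $r\ge|R|$. Then $\alpha$ lands in $C_{r\times k}(\R^d)$.

For each factor $S^n$ of $T$, the fibre of $\Si_+S^n\to\bS$ is $\Si S^n$. The smash product of these fibres is the \emph{top summand} $\iota\colon\bS^\xi\to\Si_+T$. This $G$-map is a section of the collapse to $S^\xi$. If a non-empty set of factors is invariant under a subgroup of $G$, then the projection that omits these factors kills $\iota$, equivariantly for this subgroup.
\end{constr}

\begin{lem}\label{lem:dual}
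The composition $\bar\sigma\circ\alpha\circ\iota\colon(\Si_+B\wedge\bS^\xi)_{hG}\to\bS^\xi_{hG}$ is homotopic to the map induced by $B\to*$.
\end{lem}

We postpone the proof for a moment, since Theorem~\ref{thm:C} is now immediate.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $m=0$. Given $E$ and $j$, we choose $G$ and $s$ as in Proposition~\ref{prop:key}, and $\Gamma$ as in Lemma~\ref{lem:frucht}. For each $r\ge|R|$, we have maps
\[(\Si_+B\wedge\bS^\xi)_{hG}\xrightarrow{\ \alpha\circ\iota\ }\Si_+C_{r\times k}(\R^d)\xrightarrow{\ \varepsilon\circ\bar\sigma\ }\Sigma^NE.\]
Their composition is $(N+j)$-split by Lemma~\ref{lem:dual}, Example~\ref{ex:thin}\,(2), and Proposition~\ref{prop:key}. Hence so is the second map.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dual}]
The particles of the family $\alpha$ are indexed by a finite $G$-set $\Pi\supseteq\hat H$, and occurrences are given by certain injections $\varphi\colon\hat H\to\Pi$. Let $\mathcal O$ be the set of these injections modulo precomposition with $G$. The group $G$ acts on $\mathcal O$ by postcomposition, and the covering in Construction~\ref{constr:count} is $(B\times T\times\mathcal O)/G$.

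Thus $\bar\sigma\circ\alpha$ is a sum with one term for each orbit in $\mathcal O$. If $o=[\varphi]$ has stabiliser $G_o$, then its term is the transfer from $G$ to $G_o$, followed by the map on homotopy orbits induced by $\kappa_\varphi\colon B\times T\to S^\xi$. Here $\kappa_\varphi$ evaluates $\kappa$ on the occurrence $\varphi$, and is equivariant along the homomorphism $G_o\to G$ given by $g\mapsto\varphi^{-1}g\varphi$. As the transfer is natural in $G$-spectra, it suffices to determine the $G_o$-maps $\kappa_\varphi\circ\iota$.

Call two particles \emph{neighbours} if they are the images under $\varphi$ of half-edges at a common vertex. Let $H_o\subseteq H$ be the set of those $h$ that are not a neighbour of any earlier half-edge at their own vertex. This set is $G_o$-invariant, and we distinguish two cases.

\medskip
1.\enspace Assume that $H_o\ne\emptyset$. The formula for $\kappa_\varphi$ makes sense whenever neighbours are at different positions. By \eqref{eq:collide}, this remains true if we allow $\theta_h\in D^d$ for all $h\in H_o$. So $\kappa_\varphi$ factors, up to equivariant homotopy, through the projection that omits the factors in $H_o$. Therefore $\kappa_\varphi\circ\iota$ is null.

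\medskip
2.\enspace Assume that $H_o=\emptyset$. By induction along the order, each half-edge in $H$ is a neighbour of its root. As all vertices have degree at least $2$, the image of $\varphi$ contains $\hat H$, so $\varphi$ permutes $\hat H$. The partition of $\hat H$ by vertices refines its own image under $\varphi$, and hence equals it. Since $\varphi$ also takes edges to edges, it is an automorphism of the undirected graph. This means $o=[\mathrm{id}]$ and $G_o=G$. We have $\kappa_{\mathrm{id}}(b,x,\theta)=\bigwedge_ex_e\wedge\bigwedge_h\kappa_h(\theta_h)$, which is $G$-homotopic to the collapse $B\times T\to T\to S^\xi$. So this term is the map induced by $B\to*$.
\end{proof}

\section{Universality of iterated bar constructions}\label{sec:bar}

We keep the notation of the previous section and assume $m\ge1$. In order to prove Theorem~\ref{thm:A}, we have to extend $\bar\sigma$ over the bar construction, and to replace the stable map $\iota$ by a map of spaces. The first task is the reason for requiring $\Gamma$ to be strongly connected.

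\begin{lem}\label{lem:Ed}
The map $\cC\to\Oi\bS^\xi_{hG}$ is a map of $E_d$-algebras. In particular, there is a map $\beta\colon B^d\cC\to\Oi\Sigma^d\bS^\xi_{hG}$ whose restriction along $\Sigma^d\cC\to B^d\cC$ is adjoint to $\Sigma^d\bar\sigma$.
\end{lem}

\begin{proof}
Inside the little $d$-cubes operad $\scC_d$, let $\scC_d'$ consist of those tuples of cubes which are homothetic to $[0,1]^d$ and remain pairwise disjoint when each is enlarged about its centre by the factor $2\sqrt d$. Enlarging preserves inclusions of cubes, so $\scC'_d$ is a suboperad. Its inclusion is an equivalence, as one sees by passing to the centres. If $z$ and $z'$ lie in two different cubes of such a tuple, with centres $u$ and $u'$, then $|(z'-z)-(u'-u)|\le\frac12|u'-u|$. So the angle between $z'-z$ and $u'-u$ is at most $\frac\pi6$.

Consider a configuration obtained by inserting configurations into the cubes of such a tuple, and an occurrence $z$ in it with $\kappa(z,x)\ne*$. Each edge of $\Gamma$ determines a cluster, and hence a cube. At each vertex, the vectors from an incoming half-edge to the root, and from the root to another outgoing half-edge, differ from the upward direction by an angle of at most $\frac\pi4$. Since $\frac\pi4+\frac\pi6<\frac\pi2$, each step of a directed walk either stays in the same cube or leads to a cube with a strictly higher centre. Any two edges lie on a closed directed walk, so the whole occurrence lies in a single cube.

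As $\kappa$ is invariant under homotheties, it follows that $\sigma$ is a map of $\scC_d'$-algebras. Here the cubes act on $C(M/G\times\R^\infty;\Theta)$ through their action on $M$, both in the positions and in the labels. This action interchanges with the $E_\infty$-action on the coordinate in $\R^\infty$. By the Eckmann--Hilton argument \cite[§\,3.2.4]{Lur}, it is therefore equivalent to the restriction of the $E_\infty$-structure. The remaining map to $\Oi\bS^\xi_{hG}$ is a map of $E_\infty$-algebras.
\end{proof}

For the second task, we use that a particle no longer obstructs the others once its label has reached the basepoint.

\begin{constr}\label{constr:P}
For $I\subseteq R$, let $H(I)\subseteq H$ be the set of those $h$ such that both $h$ and some earlier half-edge at its vertex belong to edges in $I$. We define the finite based $G$-complex
\[P\coloneqq\bigcup_{I\subseteq R}(S^m)^I\times(S^{d-1})^{H(I)}\times(D^d)^{H\smallsetminus H(I)}\ \subseteq\ (S^m)^R\times(D^d)^H.\]
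The piece for $I=R$ is $T$. By \eqref{eq:collide}, the formula from Construction~\ref{constr:family} defines a continuous map on each piece, so $\alpha$ extends to a based map $\alpha\colon B_+\wedge_GP\to\cC$.

For a subset $W$ of $U\coloneqq R\sqcup H$, let $P_W\subseteq P$ be the subspace where all coordinates outside $W$ are at the basepoint. As $H(I)$ is monotone in $I$, moving coordinates to the basepoint defines retractions $P_W\to P_{W'}$ for $W'\subseteq W$. These form a contravariant cube. Let $\Phi$ be the total homotopy fibre of the cube $W\mapsto\Sigma^dP_W$. It is a based $G$-space with a $G$-map $\Phi\to\Sigma^dP$.
\end{constr}

\begin{lem}\label{lem:Phi}
Let $G=G_0\times V$ with $V$ abelian, let $j\ge1$, and assume that $N=\dim\xi>4j$. Then $\Phi$ is $(N+d-1)$-connected, and the map $\Si\Phi\to\Si\Sigma^dP$ factors equivariantly as
\[\Si\Phi\overset{f}{\longrightarrow}\Sigma^d\bS^\xi\overset{\iota}{\longrightarrow}\Si\Sigma^dT\longrightarrow\Si\Sigma^dP.\]
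Moreover, the map $A\coloneqq\Si_+B\wedge\Si\Phi\wedge(\Sigma^d\bS^\xi)^{-1}\to\bS$ induced by $f$ is $(j,4j)$-thin.
\end{lem}

Again, we first deduce the theorems and then return to the lemma.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Given $E$ and $j$, we choose $G$ and $s$ as in Proposition~\ref{prop:key}, and $\Gamma$ as in Lemma~\ref{lem:frucht}, where $N>4j$ is as large as we like. We put $N'\coloneqq N+d$ and consider the based homotopy orbit space $\Psi\coloneqq(B_+\wedge\Phi)_{hG}$. We have maps of spaces
\begin{equation}\label{eq:final}
\Psi\longrightarrow\Sigma^d(B_+\wedge_GP)\overset{\alpha}{\longrightarrow}\Sigma^d\cC\longrightarrow B^d\cC\overset{\beta}{\longrightarrow}\Oi\Sigma^d\bS^\xi_{hG}\overset{\varepsilon}{\longrightarrow}\Oi\Sigma^{N'}E.
\end{equation}
By Lemmas~\ref{lem:Ed}, \ref{lem:Phi}, and~\ref{lem:dual}, the adjoint $\Si\Psi\to\Sigma^{N'}E$ of their composition is the $d$-fold suspension of $(A\wedge\bS^\xi)_{hG}\to\bS^\xi_{hG}\to\Sigma^NE$. By Proposition~\ref{prop:key}, it is $(N'+j)$-split.

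The space $\Psi$ is $(N'-1)$-connected, so $\Psi\to\Oi\Si\Psi$ is an equivalence on $\tau_{\le N'+j}$ by Freudenthal's theorem. Hence \eqref{eq:final} acquires a section after applying $\tau_{\le N'+j}$. This exhibits $\Oi\Sigma^{N'}E$ as a retract of $\tau_{\le N'+j}B^d\cC$.

Since $\cC$ is connected, we have $\cC\simeq\Omega^dB^d\cC$, and so $\Oi\Sigma^NE$ is a retract of the connected loop space $\tau_{\le N+j}\cC$. Multiplying the section with the inclusion of the fibre of the retraction gives a product decomposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By \eqref{eq:vert}, the space in question is $B^qC^k(\R^q;S^{p+m})$. This is a sphere for $k=1$ by \cite{Seg}, a bouquet of spheres for $q=1$ by \cite[Thm.\,A]{Kra}, and universal otherwise by Theorem~\ref{thm:A}.
\end{proof}

The proof of Lemma~\ref{lem:Phi} uses the Goodwillie tower of the identity \cite{Goo,Joh} in the following form.

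\begin{quote}
\itshape
Each simply connected based space $Y$ is naturally the limit of a tower $\dotsb\to\mathsf P_2Y\to\mathsf P_1Y=\Oi\Si Y$. The fibre of $\mathsf P_lY\to\mathsf P_{l-1}Y$ is naturally equivalent to $\Oi(\partial_l\wedge Y^{\wedge l})_{h\frS_l}$, where the $\frS_l$-spectrum $\partial_l$ is non-equivariantly a bouquet of spheres of dimension $1-l$.
\end{quote}

\begin{proof}[Proof of Lemma~\ref{lem:Phi}]
We write $N'=N+d$ as before and proceed in four steps.

\medskip
1.\enspace We split the cube stably, as one does for polyhedral products \cite{BBCG}. For $W\ne\emptyset$, let $\hat P_W$ be the quotient of $P_W$ by the union of all $P_{W'}$ with $W'\subsetneq W$. Retracting and collapsing gives maps
\begin{equation}\label{eq:stablesplit}
\Si P_W\longrightarrow\bigoplus_{\emptyset\ne W'\subseteq W}\Si\hat P_{W'}.
\end{equation}
These are equivalences, as one sees by filtering both sides by $|W'|$. They are compatible with the action of $G$, and they turn the retractions into projections. If $W=I\sqcup J$ with $I\subseteq R$ and $J\subseteq H$, then
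\[\hat P_W\cong(S^m)^{\wedge I}\wedge(S^{d-1})^{\wedge(J\cap H(I))}\wedge(D^d)^{\wedge(J\smallsetminus H(I))}.\]
This is contractible unless $J\subseteq H(I)$. In that case we call $W$ \emph{essential}; then $I\ne\emptyset$, and $\hat P_W$ is a sphere of dimension $m|I|+(d-1)|J|$.

In particular, the total fibre of the cube $W\mapsto\Si\Sigma^dP_W$ is $L_1\coloneqq\Sigma^d\bS^\xi$. We let $f\colon\Si\Phi\to L_1$ be the canonical map. The retractions preserve $T\subseteq P$, and the total fibre of the corresponding stable cube for $T$ is the top summand, which maps to $L_1$ by an equivalence. This gives the asserted factorisation.

\medskip
2.\enspace Let $\Phi_l$ be the total fibre of $W\mapsto\mathsf P_l(\Sigma^dP_W)$. Then $\Phi\simeq\lim_l\Phi_l$ and $\Phi_1\simeq\Oi L_1$. For $l\ge2$, we have fibre sequences $\Oi L_l\to\Phi_l\to\Phi_{l-1}$ of based $G$-spaces, and \eqref{eq:stablesplit} shows that
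\[L_l\simeq\bigg(\partial_l\wedge\bigoplus_{W_1\cup\dotsb\cup W_l=U}\Sigma^d\hat P_{W_1}\wedge\dotsb\wedge\Sigma^d\hat P_{W_l}\bigg)_{h\frS_l},\]
where the sum ranges over tuples of essential sets $W_a=I_a\sqcup J_a$.

For such a tuple, let $O\subseteq R$ be the set of edges that lie in at least two of the sets $I_a$. We claim that $O\ne\emptyset$. Otherwise, the $I_a$ form a partition of $R$ into $l\ge2$ non-empty blocks. Each $h\in H$ lies in some $J_a\subseteq H(I_a)$, so its edge is in the same block as the edge of an earlier half-edge at its vertex. By induction along the order, all edges at a vertex are in the same block. This contradicts the connectedness of $\Gamma$.

The summand of the tuple, including the factor $\partial_l$, is a bouquet of spheres of dimension
\[(1-l)+ld+m\sum_a|I_a|+(d-1)\sum_a|J_a|\ \ge\ N'+(l-1)+|O|,\]
where we use $d\ge2$ and $m\ge1$. Sorting the tuples by $O$, we get a decomposition $L_l\simeq\bigoplus_{O\ne\emptyset}L_{l,O}$, in which $G$ permutes the summands and $L_{l,O}$ is $(N'+l-1+|O|)$-connective. As $G$ acts freely on $R$, we conclude for $l\ge2$ that $L_l$ is $(N'+l)$-connective and that $\tau_{\le N'+4j}L_l$ is $4j$-small.

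\medskip
3.\enspace It follows that $\Phi$ and all $\Phi_l$ are $(N'-1)$-connected, and that the fibre of $\Phi\to\Phi_j$ is $(N'+j)$-connected. We factor $f$ as
\[\Si\Phi\to\Si\Phi_j\to\dotsb\to\Si\Phi_1\to L_1.\]
The fibre of the first map is $(N'+j+1)$-connective. Let $K_l$ be the fibre of the map that starts at $\Si\Phi_l$. By Freudenthal's theorem and the five lemma, $K_1$ has no homotopy in degrees at most $2N'-3$, and for $l\ge2$ the $G$-maps $K_l\leftarrow\Si\Oi L_l\to L_l$ are isomorphisms on homotopy groups in these degrees. Note that $2N'-3\ge N'+4j$.

After smashing with $L_1^{-1}$, we therefore have a tower $A'\to A'_j\to\dotsb\to A'_0=\bS$ with $A'=\Si\Phi\wedge L_1^{-1}$. Its first map has $(j+1)$-connective fibre. The other fibres $K'_l$ are connective, and $\tau_{\le4j}K_l'$ is $4j$-small.

\medskip
4.\enspace Let $\Si_+B\to A_{2j}\to\dotsb\to A_0=\bS$ be the tower from Example~\ref{ex:thin}\,(2). We combine the two towers to one of length $\ell=3j$:
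\[A\to A_{2j}\wedge A_j'\to\dotsb\to A_{2j}\wedge A_0'=A_{2j}\to\dotsb\to A_0=\bS.\]
All terms are connective, so the first map has $(j+1)$-connective fibre. The truncation $\tau_{\le4j}(A_{2j}\wedge K'_l)\simeq\tau_{\le4j}(A_{2j}\wedge\tau_{\le4j}K'_l)$ is $4j$-small, and the fibres of the last $2j$ maps are $2j$-small. Since $j+\ell=4j$, the map $A\to\bS$ is $(j,4j)$-thin.
\end{proof}

\section{Universality of moduli spaces of links}\label{sec:links}

We finally adapt §\,\ref{sec:graphs} in order to prove Theorem~\ref{thm:D}. Now the vertices of a graph stand for spheres and its edges for linking. We fix $n\ge1$ and $d\ge\max(2n+2,5)$, so that $q\coloneqq d-2n\ge2$ and $d-n\ge4$. We abbreviate $\cL_r\coloneqq\cL_r(n,d)$ and $\cD\coloneqq\Diff(S^n)$. Since the spheres are not parametrised, we will need graphs whose degrees are highly divisible.

\begin{lem}\label{lem:frucht2}
For each finite group $G$ and each $s\ge5$, there is a connected regular $G$-covering $\Gamma\to\bar\Gamma$ of finite simple graphs such that $G$ is the full automorphism group of $\Gamma$, and such that all degrees and the number of edges of $\bar\Gamma$ are positive multiples of $s$.
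\end{lem}

\begin{proof}
Let $t$ be large. For each $1\le i\le t$, we choose $i$ cyclic orders on $\{1,\dotsc,t\}\smallsetminus\{i\}$. An \emph{arc} is a set of $s$ consecutive elements in one of these orders, and we require that no set occurs twice as an arc. This can be achieved one order at a time. Indeed, at most $t^3$ sets have been used before, so a random order repeats one of them with probability at most $t^4/\binom{t-1}{s}<1$.

Let $\bar\Gamma$ be the incidence graph of the elements $1,\dotsc,t$ and the arcs. Each arc has degree $s$, and the element $i$ has degree $s\cdot(\binom{t+1}2-i)$. The graph is connected, and its first Betti number tends to infinity with $t$. So it has a connected regular $G$-covering $\Gamma$. An automorphism of $\Gamma$ preserves degrees, hence the fibre over each element $i$, and hence the fibre over each arc. It is therefore a deck transformation.
\end{proof}

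Given $E$ and $j$, we choose $G$ and $s$ as in Proposition~\ref{prop:key}; note that $s$ may be replaced by any multiple. Let $\bT\coloneqq\tau_{\le j}\bS$, which is an $E_\infty$-ring. The infinite loop space $B\mathrm{GL}_1\bT$ is $\pi$-finite, so we may assume that $s\ge5$ and that $s$ annihilates $[B\cD,B\mathrm{GL}_1\bT]$. We take $\Gamma$ as in Lemma~\ref{lem:frucht2}, with vertex set $\Gamma_0$ and edge set $R$. We direct the edges of $\bar\Gamma$ arbitrarily and lift the directions. The representation $\xi\coloneqq(q-1)\cdot\R^R$ is then a multiple of $s\cdot\R[G]$; let $N$ be its dimension.

\begin{constr}\label{constr:gauss}
Let $\Lambda$ be the fibre of $\Si_+S^n\to\bS$. This is an invertible $\cD$-spectrum, and the underlying spectrum of $\Lambda'\coloneqq\Sigma^n\Lambda^{-1}$ is $\bS$. By the choice of $s$, there is a $\cD$-map $(\Lambda')^{\wedge s}\to\bT$ that is an isomorphism on $\pi_0$, where $\cD$ acts trivially on $\bT$.

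Let $\cE\coloneqq\Emb(\Gamma_0\times S^n,\R^d)$. For an edge from $u$ to $v$, the normalised difference of the two embeddings is a Gauss map $\cE\times S^n_u\times S^n_v\to S^{d-1}$. Stably, it restricts to a map $\Si_+\cE\wedge\Lambda_u\wedge\Lambda_v\to\Si S^{d-1}$, that is, to a map $\Si_+\cE\to S^{q-1}\wedge\Lambda'_u\wedge\Lambda'_v$. The product over all edges gives
\[\lambda\colon\Si_+\cE\longrightarrow\bS^\xi\wedge\bigwedge_{v\in\Gamma_0}(\Lambda'_v)^{\wedge\deg v}\longrightarrow\bS^\xi\wedge\bT.\]
For the second map, we order the edges at each vertex in a $G$-invariant way, apply $(\Lambda')^{\wedge s}\to\bT$ to groups of $s$ factors, and multiply in $\bT$. Then $\lambda$ is equivariant for $\cD^{\Gamma_0}\rtimes G$, which acts on the target through $G$.

An \emph{occurrence} of $\Gamma$ in a link is an injection of $\Gamma_0$ into its set of components. The $G$-orbits of occurrences form a finite covering of $\cL_r$, which maps to $\cE/(\cD^{\Gamma_0}\rtimes G)$. This quotient is a homotopy orbit space. The transfer, followed by $\lambda$, therefore gives a map
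\[\bar\sigma\colon\Si_+\cL_r\longrightarrow(\bS^\xi\wedge\bT)_{hG}.\]
\end{constr}

\begin{constr}\label{constr:clasp}
We denote images in $\bar\Gamma$ by a bar. We choose embedded $n$-spheres $S_{\bar v}\subseteq\R^d$, one for each vertex of $\bar\Gamma$, with one double point $y_{\bar e}$ for each edge and no other intersections. Near $y_{\bar e}$, the two spheres at the ends of $\bar e$ are to be flat and to span a space of dimension $2n$. Such spheres arise from disjoint ones by finger moves. We identify the orthogonal complement $Q_{\bar e}$ of this span with $\R^q\supseteq\bC$.

The normal bundle of $S_{\bar v}$ is trivial of rank at least $4$. So we can choose linear injections $\phi_{\bar v,y}$ of $\bC^2$ into the normal space at $y$, depending smoothly on $y\in S_{\bar v}$, which restrict on $\bC\times0$ to the inclusion $\bC\subseteq Q_{\bar e}$ for $y$ near $y_{\bar e}$. We also choose bump functions $\chi_{\bar e}$ and $\chi'_{\bar e}$, supported in small disjoint balls around the points $y_{\bar e}$ in which all of the above holds. We require $\chi'_{\bar e}=1$ near $y_{\bar e}$, and $\chi_{\bar e}=1$ on the support of $\chi'_{\bar e}$.

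Let $B$ be the space of injections of $\Gamma_0\sqcup R$ into the open unit disc of $\bC$. For $b\in B$, $\theta\in(D^q)^R$, and $v\in\Gamma_0$, we define $F_v\colon S_{\bar v}\to\R^d$ by
\[F_v(y)\coloneqq y+\delta\cdot\phi_{\bar v,y}\Big(\sum_{e}\chi_{\bar e}(y)\,b_e,\ \Big(1-\sum_e\chi_{\bar e}(y)\Big)b_v\Big)+\eta(b)\sum_{e\text{ outgoing}}\chi'_{\bar e}(y)\,\theta_e.\]
Here $e$ ranges over the edges at $v$, and $\theta_e$ is regarded as a vector in $Q_{\bar e}$. Moreover, $\delta>0$ is a small constant, and $\eta(b)$ is $\delta/3$ times the least distance between two points of $b$.

Each $F_v$ is a small section of the normal bundle, hence an embedding. For different lifts of $\bar v$, these sections differ at every point, because the points of $b$ are distinct. Lifts of different vertices can only meet close to a point $y_{\bar e}$. There they are the two flat discs, translated by the vectors $\delta b_e+\eta(b)\theta_e$ and $\delta b_{e'}$ of $Q_{\bar e}$, for two lifts $e$ and $e'$ of $\bar e$. We conclude:
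\begin{equation}\label{eq:meet}
\text{$F_u$ and $F_v$ meet if and only if $u$ and $v$ are joined by an edge $e$ with $\theta_e=0$.}
\end{equation}
We put $T\coloneqq(S^{q-1})^R$ and add $r-|\Gamma_0|$ fixed spheres far away. This gives a map $\alpha\colon(B\times T)/G\to\cL_r$ for each $r\ge|\Gamma_0|$. As before, $\iota\colon\bS^\xi\to\Si_+T$ denotes the top summand.
\end{constr}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
As in the proof of Lemma~\ref{lem:dual}, the map $\bar\sigma\circ\alpha\circ\iota$ is a sum of terms, one for each $G$-orbit of copies of $\Gamma$ on the set of components of our family.

Assume that such a copy misses a non-empty set of edges of $\Gamma$. By \eqref{eq:meet}, all Gauss maps used for this copy remain defined if $\theta_e$ ranges in $D^q$ for the missing edges $e$. So its term factors through the projection that omits these factors, and is killed by $\iota$. The only copy that misses no edge is $\Gamma$ itself, and since $G$ is the full automorphism group, it is given by a single orbit of occurrences. Thus $\bar\sigma\circ\alpha\circ\iota$ is induced by one $G$-map
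\[\Si_+B\wedge\bS^\xi\longrightarrow\bS^\xi\wedge\bT,\]
in other words by a class $w\in\bT^0(B/G)$.

We determine the restriction of $w$ to a point $b$. The Gauss map of an edge $e$ gives a class in $H^{q-1}(T)$. By \eqref{eq:meet}, this class extends over the discs of all other edges, so it is a multiple of the generator that belongs to $e$. Up to sign, the multiple is the degree of the Gauss map $S^{q-1}\times S^n\times S^n\to S^{d-1}$. This degree is $\pm1$, because the difference of the two embeddings has exactly one zero on $D^q\times S^n\times S^n$, and this zero is non-degenerate. The product of these classes generates the top cohomology of $T$. Hence $w$ restricts to $\pm1$ at each point, and so is a unit.

Smashing a connective object with $\bT$ does not change it on $\tau_{\le j}$. After applying $\tau_{\le N+j}$, the map $\bar\sigma\circ\alpha\circ\iota$ therefore differs from the canonical map $(\Si_+B\wedge\bS^\xi)_{hG}\to\bS^\xi_{hG}$ only by an automorphism of the source, namely multiplication by $w$. By Example~\ref{ex:thin}\,(2) and Proposition~\ref{prop:key}, the composition
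\[\tau_{\le N+j}(\Si_+B\wedge\bS^\xi)_{hG}\longrightarrow\tau_{\le N+j}\Si_+\cL_r\longrightarrow\tau_{\le N+j}\bS^\xi_{hG}\overset{\varepsilon}{\longrightarrow}\Sigma^NE\]
has a section for all $r\ge|\Gamma_0|$.
\end{proof}

\end{document}
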